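# The stochastic heat equation on the line is well posed for locally Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\frac12\partial_x^2u+b(u)+\sigma(u)\dot W$ on $\mathbb R$ with space-time white noise and bounded initial data. We prove global strong existence and pathwise uniqueness for all locally Lipschitz coefficients with $b(r)=O(|r|\log|r|)$ and $\sigma(r)=O(|r|^\gamma)$, $\gamma<3/2$. The local Lipschitz constants are arbitrary, and $\sigma$ may vanish. The case of linear growth settles, for time-independent coefficients, a long-standing problem stated by Foondun, Khoshnevisan and Nualart. At the critical exponent $\gamma=3/2$ we prove global strong existence, and uniqueness when $b'(r)\le L\log(e+|r|)$.

## 1. Introduction

Consider
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\mathbb R,\qquad u(0,\cdot)=u_0,\tag{1}$$
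where $\dot W$ is space-time white noise and $u_0$ is deterministic, bounded and measurable.

For SDEs, and for (1) on a bounded interval, a stopping argument gives well-posedness for locally Lipschitz coefficients of linear growth. On the line this argument fails, because typically $\sup_x|u(t,x)|=\infty$ for every $t>0$. Foondun, Khoshnevisan and Nualart [FKN] write that the result has been "widely believed for a long time" to hold nonetheless, and call this a "long-standing problem".

### Previous results

Let $\mathrm{Lip}_n$ denote the Lipschitz constant on $[-n,n]$.

* **Linear growth.** Well-posedness is proved in [FKN] when $\mathrm{Lip}_n(\sigma)=o((\log n)^{3/8})$ and $\mathrm{Lip}_n(b)=O(\mathrm{Lip}_n(\sigma)^4)$. For bounded $\sigma$, the first condition is relaxed to $o(\sqrt n)$. Mytnik–Perkins [MP] and Li–Xiong–Yang [LXY] allow $\sigma$ to be locally Hölder with polynomially growing constants, but assume that $b$ is globally Lipschitz. Regularization by noise, as in [GP], treats rough drifts but needs nondegenerate noise.
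* **Superlinear drift.** On $[0,1]$, Dalang–Khoshnevisan–Zhang [DKZ] treat $b=O(|r|\log|r|)$ and $\sigma=o(|r|(\log|r|)^{1/4})$. On the line, Shang–Zhang [SZ] treat log-Lipschitz drifts with bounded Lipschitz $\sigma$, and Salins [S1] allows slightly faster drifts with additive noise. The papers [CH, CFHS] allow $\sigma$ to grow roughly like $|r|(\log|r|)^{1/4}$. They assume $b(0)=\sigma(0)=0$ and $u_0\in L^p\cap L^\infty$ with $p<\infty$, so that the solution is bounded in space.
* **Superlinear noise.** For $b=0$ on a bounded domain, there is no explosion when $\sigma=O(|r|^\gamma)$ with $\gamma<3/2$ (Mueller [M1]) or $\gamma=3/2$ (Salins [S2]). Krylov [K] treats $\gamma<3/2$ on the line for nonnegative integrable data.

### New results

Filtrations satisfy the usual conditions, and $(\cdot,\cdot)$ is the $L^2(\mathbb R)$ pairing. We write
$$dw=(\tfrac12w''+f)\,dt+g\,dW\tag{2}$$
if $w,f,g$ are predictable, $w\in C([0,\infty);L^2_{\rm loc})$ and $f,g\in L^2_{\rm loc}([0,\infty)\times\mathbb R)$ almost surely, and (2) holds when tested against $C_c^\infty(\mathbb R)$. Let $P_t$ be the heat semigroup and put $\tilde u=u-P_tu_0$.

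A *solution* of (1) is a field $u$ that satisfies (1) in this sense, such that $\tilde u$ is continuous on $[0,\infty)\times\mathbb R$ and
$$\int_0^T\!\!\int_{\mathbb R}\big(u^2+\sigma(u)^2\big)e^{-|x|}\,dx\,dt<\infty\quad\text{a.s. for every }T.\tag{3}$$
Some such restriction is needed for uniqueness even for the deterministic heat equation.

All coefficients are locally Lipschitz. We assume, for some $\kappa\ge1$ and $1<\gamma\le 3/2$,
$$|b(r)|\le\bar b(r):=\kappa(1+|r|\log_+|r|),\qquad|\sigma(r)|\le\kappa(1+|r|)^\gamma.\tag{G}$$

**Theorem 1.** *Let $u_0$ be bounded and measurable, and let $b,\sigma$ be locally Lipschitz and satisfy (G).*

*(a) Equation (1) has a global solution $u^*$ adapted to the filtration of $W$.*

*(b) If $\gamma<3/2$, every solution driven by $W$ equals $u^*$ almost surely.*

*(c) The same holds for $\gamma=3/2$ if, for some $L\geq 0$,*
$$b'(r)\le L\log(e+|r|)\quad\text{for a.e. }r.\tag{L}$$

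**Corollary 2.** *Let $u_0$ be bounded and measurable, and let $b,\sigma$ be locally Lipschitz with at most linear growth. Then (1) has a mild random-field solution with $\sup_{t\le T,\,x\in\mathbb R}E|u(t,x)|^k<\infty$ for all $T,k$. It is unique in this class, up to modification.*

For example, Theorem 1 covers $b(r)=r\sin(e^{r^2})$ with $\sigma(r)=r$. It also covers $b(r)=r\log(e+|r|)$ with $\sigma(r)=|r|^{3/2}$ and $u_0\equiv1$.

The growth rates in (G) lie at known explosion thresholds. Drifts of order $r(\log r)^{1+\epsilon}$ can cause instantaneous blow-up on the line [FKN2], and $\sigma(r)=r^\gamma$ with $\gamma>3/2$ causes blow-up with positive probability on an interval [M2].

We do not treat time-dependent coefficients, which [FKN] also allow. We leave open uniqueness at $\gamma=3/2$ without (L).

### Method and credit

The starting point is the idea of Shang and Zhang [SZ]: estimate *first* moments against a weight $\exp(-\lambda|x|e^{\beta t})$ whose time derivative absorbs the logarithm in the drift. We use such weights in $L^1$ rather than in the supremum norm. The noise then contributes only a martingale, whatever the Lipschitz constant of $\sigma$. The use of the mass martingale is due to Mueller [M1], and that of its quadratic variation to Salins [S2].

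For (b), we make the time-dependent weight random. To reach levels where $b'$ is uncontrolled, the solution must cross a band of levels where $\sigma\ne0$. In that band we shift the noise so as to damp the difference between the solution and an approximation. The weight shows that the cost of this shift does not depend on the Lipschitz constant beyond the band. Removing a feedback by Girsanov's theorem is the generalized coupling method of [HMS, KS], used for weak uniqueness of stochastic heat equations by Han [H].

We freely use the theory for globally Lipschitz coefficients [W, Sh] and standard martingale inequalities [RY].

## 2. Tools

Write $\mathcal L=\partial_t+\frac12\partial_x^2$ and $\langle x\rangle=\sqrt{1+x^2}$. Let $p$ be the heat kernel, $p*f$ the space-time convolution, and $p*(gW)$ the stochastic convolution. The parabolic distance between $(t,x)$ and $(s,y)$ is $d=|t-s|^{1/2}+|x-y|$, and Hölder seminorms refer to $d$.

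Let $\pi_r$ be the projection of $\mathbb R$ onto $[-r,r]$. Let $\zeta_R\in C_c^\infty(-R-1,R+1)$ take values in $[0,1]$ and equal $1$ on $[-R,R]$, with derivatives bounded uniformly in $R$.

**Localization.** If (2) holds and $\chi$ is smooth, deterministic and compactly supported in space, then
$$\chi w=P_t(\chi_0w_0)+p*(\chi f+w\mathcal L\chi)-p'*(\chi'w)+p*(\chi gW).\tag{4}$$

**Hölder estimate.** Let $X$ be the $\frac14$-Hölder seminorm of $p*f_1+p'*f_2+p*(gW)$ on $[0,T]\times[-3,3]$. Then
$$EX^{30}\le C_T\,E\int_0^T\!\!\int\big(|f_1|^{30}+|f_2|^{30}+|g|^{30}\big).\tag{5}$$
Indeed, translates of $p$ at distance $d$ differ by $O(d^{2/5})$ in $L^{15/7}([0,T]\times\mathbb R)$. Translates of $p$ or of $p'$ differ by $O(d^{9/10})$ in $L^{30/29}$. Now apply the Hölder and Burkholder–Davis–Gundy (BDG) inequalities and Kolmogorov's criterion, noting that $\frac25-\frac3{30}>\frac14$.

**Maximal inequality.** Let $A\ge0$ be continuous, adapted and nondecreasing. Let $M$ be a continuous local martingale with $M_0=0$ and $A+M\ge0$. Optional stopping gives
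$$P\big(\sup_t(A_t+M_t)\ge r\big)\le EA_\infty/r.\tag{6}$$

**The weight.** For $\beta\ge1$ and $\ell\ge2e^{2\beta T}$ set
$$\psi(t,x)=e^{\beta t}(\ell+\langle x\rangle),\qquad\phi=e^{-\psi}.$$
On $[0,T]\times\mathbb R$ we have $\phi\le e^{-\ell-|x|}$, $|\phi'|\le e^{\beta T}\phi$ and $|\phi''|\le\psi\phi$. Moreover,
$$\mathcal L\phi\le-(\beta-1)\psi\phi,\qquad \log_+r\le\psi+r\phi\quad(r\ge0).\tag{7}$$

The next lemma is a Kato inequality with a random weight. Its proof uses the approximation method of [DP]. A version in expectation, with a fixed weight, appears in [LXY, Section 2].

**Lemma 3.** *Assume (2). Let $\tau\le\theta$ be bounded stopping times and $J$ a bounded open interval. Suppose that $|g|\le B|w|$ on $(\tau,\theta)\times J$ for a finite random variable $B$. Let $\Phi\ge0$ be an adapted $C^{1,2}$ field with spatial support in a fixed compact subset of $J$. Then almost surely, for all $t\in[\tau,\theta]$,*
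$$(w_t^+,\Phi_t)\le(w_\tau^+,\Phi_\tau)+\int_\tau^t\!\Big[(w^+,\mathcal L\Phi)+(f1_{w>0}+f^+1_{w=0},\Phi)\Big]ds+\int_\tau^t\!\!\int1_{w>0}\,g\Phi\,dW.$$

*Proof.* Shift time so that $\tau=0$. By stopping and restricting to $\mathcal F_0$-events, we may assume that $g/w$, $\sup_t\|w_t\|_{L^2(J)}$, $\iint f^2$ and the $C^{1,2}$ norm of $\Phi$ are bounded by a constant on $(0,\theta)\times J$. Put $V=g/w$ there when $w\neq0$, and $V=0$ otherwise.

Take $\chi\in C_c^\infty(J)$ equal to $1$ near the spatial support of $\Phi$. The field $y=\chi w$, continued by the heat flow after $\theta$, solves
$$dy=(\tfrac12y''+\hat f)\,dt+Vy\,dW,\qquad\hat f=1_{t\le\theta}\big(\chi f+\tfrac12\chi''w-(\chi'w)'\big)\in L^2_tH^{-1}_x.$$

Let $(e_i)$ be an orthonormal basis of $L^2(\mathbb R)$ consisting of bounded functions, and let $W_i$ be the corresponding Brownian motions. Let $y_m\in C_tL^2_x\cap L^2_tH^1_x$ solve the same linear equation with the noise term $\sum_{i\le m}Vy_me_i\,dW_i$.

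For $k\in L^2$ we have $\sum_i\|P_t(ke_i)\|_2^2=Ct^{-1/2}\|k\|_2^2$. Hence $\Delta_m(t)=E\|y_m(t)-y(t)\|_2^2$ satisfies
$$\Delta_m(t)\le C\int_0^t\frac{\Delta_m(s)}{\sqrt{t-s}}\,ds+E\int_0^t\sum_{i>m}\|P_{t-s}(V_sy_se_i)\|_2^2\,ds.$$
The last term tends to zero boundedly. By the singular Gronwall lemma, so does $\Delta_m(t)$.

Let $\Theta_\epsilon\in C^2$ be convex, with $\Theta_\epsilon=0$ on $(-\infty,0]$, $\Theta'_\epsilon=1$ on $[\epsilon,\infty)$ and $\Theta''_\epsilon\le2/\epsilon$. Apply Itô's formula to $(\Theta_\epsilon(y_m),\Phi)$ up to time $\theta$.

* The Laplacian and $\partial_t\Phi$ contribute $(\Theta_\epsilon(y_m),\mathcal L\Phi)-\frac12(\Theta_\epsilon''(y_m)|y_m'|^2,\Phi)$. The last term is nonpositive.
* The Itô correction is at most $C_m(\Theta''_\epsilon(y_m)y_m^2,\Phi)\le C_m'\epsilon$.
* On the support of $\Phi$ we have $\hat f=f$.

Letting $\epsilon\to0$ gives the asserted inequality for $y_m$, with drift term $(f1_{y_m>0},\Phi)$ and martingale $\sum_{i\le m}\int(Vy_m^+\Phi,e_i)\,dW_i$.

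As $m\to\infty$, this martingale converges in $L^2$ to the stated one. Along a subsequence $y_m\to y$ almost everywhere, and then $\limsup f1_{y_m>0}\le f1_{y>0}+f^+1_{y=0}$. Fatou's lemma gives the claim on $\{t\le\theta\}$ for each fixed $t$. Both sides are continuous in $t$. ∎

Adding the inequalities for $w$ and $-w$ gives one for $|w|$. Its drift term is $(f\operatorname{sgn}w+|f|1_{w=0},\Phi)$, and its martingale has quadratic variation $\int\|g\Phi\|_2^2\,ds$.

## 3. A priori estimates

In this section $u$ is any solution with coefficients satisfying (G). Constants $C,\alpha>0$ depend only on $\kappa,\gamma,\|u_0\|_\infty,T$, and never on Lipschitz constants.

**Proposition 4.** *For all $j\in\mathbb Z$ and $\lambda\ge1$,*
$$P\Big(\int_0^T\!\!\int_{j-5}^{j+5}\big(u^2+\sigma(u)^2\big)\ge\lambda\Big)\le C\lambda^{-\alpha}.$$
*Consequently the integral in (3) has a uniformly bounded moment of some positive order.*

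*Proof.* The last assertion follows from the first by subadditivity of small powers. By translation we may take $j=0$.

**Step 1: a reference field.** Lemma 3 does not apply to $u$ itself when $\sigma(0)\ne0$. We therefore subtract a field with bounded moments.

Let $\Gamma(r)=2\kappa(1+r^2)$, so that $|\sigma|\le\Gamma$. For $i\ge1$ define
$$G_i(t,x,r)=\operatorname{sgn}\sigma(u(t,x))\cdot\min\Big\{1,\big(|\sigma(u(t,x))|\wedge\Gamma(r)-i+1\big)^+\Big\}.$$
Then $|G_i|\le1_{\{\Gamma(r)>i-1\}}$, and $G_i$ is $C\sqrt i$-Lipschitz in $r$. Put $\nu_i=\nu i^8$. For a predictable field $z$, set
$$Y_i[z](t,x)=\int_0^t\!\!\int e^{-\nu_i(t-s)}p_{t-s}(x-y)\,G_i(s,y,z(s,y))\,W(ds\,dy).$$

Write $|z|_q=\sup_{t,x}\|z(t,x)\|_{L^q(\Omega)}$. For $q\ge2$, BDG gives
$$|Y_i[z]|_q\le C_q\nu^{-1/4}i^{-2}|G_i(z)|_q,\qquad|Y_i[z]-Y_i[\hat z]|_2\le C\nu^{-1/4}i^{-3/2}|z-\hat z|_2.$$
For large $\nu$, the map $z\mapsto\sum_iY_i[z]$ is thus a contraction for $|\cdot|_2$. Its fixed point $z$ satisfies $|z|_q\le C_q$ for every $q$, because $|G_i|\le1$.

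It follows that $|G_i(z)|_q$ decays faster than any power of $i$. Hence $G=\sum_iG_i(z)$ and $D=\sum_i\nu_iY_i[z]$ also have bounded moments of all orders. Summing the identities $Y_i=-p*(\nu_iY_i)+p*(G_iW)$ gives $z=-p*D+p*(GW)$. In particular, $z$ has a continuous version.

The difference $w=u-z$ satisfies (2) with $w_0=u_0$, $f=b(u)+D$ and $g=\sigma(u)-G$. Since $G=\operatorname{sgn}\sigma(u)\,(|\sigma(u)|\wedge\Gamma(z))$,
$$|g|\le(\Gamma(u)-\Gamma(z))^+\le4\kappa|u||w|,\qquad|g|\le|\sigma(u)|\le|g|+\Gamma(z).\tag{8}$$
Also $|f|\le2\kappa|w|\log_+(2|w|)+f_0$, where $f_0=\kappa+4\kappa z^2+|D|$ has bounded moments.

**Step 2: the weighted mass.** Take $\beta=2\kappa+2$ and write $\epsilon=e^{-\ell}$. Constants do not depend on $\ell$. By (7),
$$|f|\phi\le2\kappa|w|\psi\phi+4\kappa(w\phi)^2+f_0\phi.\tag{9}$$
By (8), Lemma 3 applies to $|w|$ with $\Phi=\zeta_R\phi$. Condition (3) allows $R\to\infty$, and we obtain
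$$\|w_t\phi_t\|_1+\int_0^t\|w\psi\phi\|_1\,ds\le A_t+M_t.\tag{10}$$
Here $M$ is a continuous local martingale, and
$$A_t=\|u_0\phi_0\|_1+\int_0^t\big(4\kappa\|w\phi\|_2^2+\|f_0\phi\|_1\big)ds,\qquad[M]_t=\int_0^t\|g\phi\|_2^2\,ds.$$

Let $\theta=T\wedge\inf\{t:\int_0^t\|w\phi\|_2^2\,ds\ge\epsilon\}$ and $A^*=\sup_{t\le\theta}(A_t+M_t)$. Then $EA_\theta\le C\epsilon$, so (6) gives $E(A^*)^{1/2}\le C\epsilon^{1/2}$. Since $|M_t|\le A^*+A_\theta$ for $t\le\theta$, BDG gives
$$E[M]_\theta^{1/4}\le C\epsilon^{1/2}.\tag{11}$$

**Step 3: the stopping is unlikely.** Let $Z=p*(1_{[0,\theta]}\phi gW)$. For every stopping time $\tau\le T$ we have $E\int_0^\tau\|Z_t\|_2^2dt\le CE[M]_{\tau\wedge\theta}$. Lenglart's domination inequality and (11) therefore give
$$E\|Z\|^{1/2}_{L^2([0,T]\times\mathbb R)}\le C\epsilon^{1/2}.$$

By (3), formula (4) extends to $\chi=\phi$. We have $\|p_t\|_2=Ct^{-1/4}\in L^2(0,T)$ and $\|p'_t\|_2=Ct^{-3/4}\in L^1(0,T)$. Young's inequality, (9) and (10) thus yield
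$$\|w\phi\|_{L^2([0,\theta]\times\mathbb R)}\le C(\epsilon+A^*+A_\theta)+\|Z\|_{L^2([0,T]\times\mathbb R)}.$$
The square root of the right side has mean at most $C\epsilon^{1/2}$. On $\{\theta<T\}$ the left side equals $\epsilon^{1/2}$. Hence $P(\theta<T)\le C\epsilon^{1/4}$.

With probability at least $1-C\epsilon^{1/4}$ we therefore have $\theta=T$ and $[M]_T\le1$. On that event,
$$\int_0^T\!\!\int_{-5}^5(w^2+g^2)\le C\epsilon^{-2e^{\beta T}}.$$
This holds for every sufficiently small $\epsilon$. The proposition follows from (8) and the moment bounds on $z$. ∎

Let $X_j(u)$ be the $\frac14$-Hölder seminorm of $\tilde u$ on $[0,T]\times[j-3,j+3]$. Since $\tilde u(0,\cdot)=0$, it also controls $\sup|u|$ there.

**Proposition 5.** *As $r\to\infty$, $P(X_j(u)\ge r)\to0$ uniformly in $j$, in the coefficients satisfying (G), and in the solution. If $\gamma<3/2$, then $P(X_j(u)\ge r)\le Cr^{-\alpha}$.*

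*Proof.* Take $j=0$ and $\lambda\ge1$. Let $\theta$ be the first time at which $\int_0^t\int_{-5}^5(u^2+\sigma(u)^2)$ reaches $\lambda$, capped at $T$. Unless stated otherwise, norms are over $[0,\theta]\times[-5,5]$.

Let $\chi=\zeta_4^4$ and $q=45$. For stopping times $\tau\le\theta$ set
$$\mathcal N(\tau)=\big(E\|\chi u1_{[0,\tau]}\|_q^q\big)^{1/q}.$$
We may assume this is finite: stop also when $\sup_{|x|\le5}|\tilde u|$ reaches a large level, and remove that stopping by monotone convergence afterwards.

Apply (4) to $u$. Since $|\chi'|+|\chi''|\le C\chi^{1/2}$,
$$|\chi b(u)|+|\chi'u|+|\chi''u|\le C\big(1+|\chi u|^{1/2}|u|^{3/5}\big).$$
The right side has $L^{q_1}$ norm at most $C(1+\|\chi u\|_q^{1/2}\lambda^{3/10})$, where $1/q_1=1/(2q)+3/10$. The same holds on $[0,\tau]$. The kernels $p,p'$ belong to $L^r([0,T]\times\mathbb R)$ for $1\le r<3/2$, and $0<1/q_1-1/q<1/3$. By Young's inequality, the first three terms of (4) contribute at most $C\lambda+\frac12\mathcal N(\tau)$ to $\mathcal N(\tau)$.

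For the stochastic term, note that $p_t(x)^2\le C(\sqrt t+|x|)^{-2}$. So $p^2$ belongs to weak $L^{3/2}(\mathbb R^2)$. BDG and the weak Young inequality give
$$E\|p*(gW)\|_q^q\le CE\|p^2*g^2\|_{q/2}^{q/2}\le CE\|g\|_m^q,\qquad\frac1m=\frac1q+\frac16,$$
with norms over all of space-time. Therefore
$$\mathcal N(\tau)\le C\lambda+C_0\big(E\|\chi\sigma(u)1_{[0,\tau]}\|_m^q\big)^{1/q}.\tag{12}$$

Write $|\sigma(u)|=V(1+|u|)$ and put $s=2\gamma/(\gamma-1)\ge6$. Since $\gamma(s-2)=s$, (G) gives $V^s\le C\sigma(u)^2$. Thus $\|V\|_s^s\le C\lambda$.

*The case $\gamma<3/2$.* Here $s>6$, so $1/q_2:=1/m-1/s$ lies in $(1/q,1/2)$. Apply Hölder's inequality and interpolate $L^{q_2}$ between $L^2$ and $L^q$. Then (12) becomes $\mathcal N(\theta)\le C\lambda(1+\mathcal N(\theta)^\vartheta)$ for some $\vartheta<1$. Hence $\mathcal N(\theta)\le C\lambda^{1/(1-\vartheta)}$.

*The case $\gamma=3/2$.* Here $s=6$, and we split the potential $V$ in the spirit of Brezis and Kato [BK]. Let $\tau_i$ be the first time at which $\int_0^t\int_{-5}^5V^6$ reaches $i(2C_0)^{-6}$, capped at $\theta$. By (12) and Hölder's inequality,
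$$\mathcal N(\tau_{i+1})\le C\lambda(1+\mathcal N(\tau_i))+\tfrac12\mathcal N(\tau_{i+1}).$$
We have $\tau_0=0$, and $\tau_i=\theta$ for $i>C\lambda$. So $\mathcal N(\theta)\le C(\lambda)$.

In both cases, apply (4) to $\tilde u$ with the cutoff $\zeta_3$, and use (5). The thirtieth powers of the integrands are at most $C(1+|\chi u|^{45})$. Together with Proposition 4, this gives
$$P(X_0(u)\ge r)\le C\lambda^{-\alpha}+Cr^{-30}(1+\mathcal N(\theta))^{45}.$$
Letting $r\to\infty$ and then $\lambda\to\infty$ proves the first claim. For the second, take $\lambda$ to be a small power of $r$. ∎

## 4. Comparison and existence

**Lemma 6.** *Let $u_n,v_n$ be solutions with the same noise and with bounded initial data $u_0\le v_0$ independent of $n$. Let their coefficients $(b_n,\sigma_n)$ and $(\hat b_n,\hat\sigma_n)$ satisfy (G) with fixed $\kappa,\gamma$. Suppose there is a locally Lipschitz function $c$ satisfying (L) such that, for each $N$ and all large $n$,*
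$$\sigma_n=\hat\sigma_n\quad\text{and}\quad b_n\le c\le\hat b_n\qquad\text{on }[-N,N].$$
*Then $\sup_{t\le T}\int_{-a}^a(u_n-v_n)^+dx\to0$ in probability for all $T,a$.*

*Proof.* Put $w=u_n-v_n$, $U=e+|u_n|+|v_n|$ and $\beta=L+1$. Define $t_1$ by $e^{\beta t_1}=3/2$. By induction it suffices to prove the conclusion on $[t_0,t_0+t_1]$, assuming that $w_{t_0}^+\to0$ in $L^1_{\rm loc}$ in probability.

Take $\ell\ge5+a$ and $R=4\ell$. Evaluate $\phi,\psi$ at time $t-t_0$, and let $\Phi=\zeta_R\phi$. Let $\theta$ be the first time after $t_0$ at which $\int_{t_0}^t\int U^2e^{-|x|}$ exceeds a level $E_0$ or $\sup_{|x|\le R+1}U$ exceeds $N$, capped at $t_0+t_1$.

For large $n$, on $(t_0,\theta)\times[-R-1,R+1]$, the drift $f$ of $w$ satisfies
$$f1_{w>0}+f^+1_{w=0}\le Lw^+\log U\le Lw^+\psi+LU^2\phi.$$
By (7), the term $Lw^+\psi$ is absorbed by $\mathcal L\phi$. The term $LU^2\phi$ contributes at most $LE_0e^{-2\ell}$. By Cauchy–Schwarz, the derivatives of $\zeta_R$ contribute at most $CE_0^{1/2}e^{-R/2}$. Lemma 3 therefore gives
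$$(w_t^+,\Phi_t)\le(w^+_{t_0},\Phi_{t_0})+C(E_0)e^{-2\ell}+M_t,\qquad t_0\le t\le\theta,$$
with $M$ a continuous local martingale vanishing at $t_0$.

The first term on the right is at most $e^{-2\ell}$ with probability tending to one. On $[-a,a]$ we have $\Phi\ge c_ae^{-3\ell/2}$. So (6) gives, for each $r>0$,
$$\limsup_{n}P\Big(\sup_{t_0\le t\le\theta}\int_{-a}^aw^+\ge r\Big)\le C(E_0,a)\,r^{-1}e^{-\ell/2}.$$
Choose first $E_0$, then $\ell$, then $N$ large. By Propositions 4 and 5, both this bound and $\sup_nP(\theta<t_0+t_1)$ become arbitrarily small. ∎

For constant sequences, Lemma 6 is a comparison principle. Taking $c=b$ proves the uniqueness in **Theorem 1(c)**.

**Proof of Theorem 1(a).** Let $b^k=\zeta_kb+(1-\zeta_k)\bar b$. These functions decrease to $b$. Each satisfies (G), and (L) with a constant depending on $k$. Let $u^{k,n}$ be the solution with the bounded Lipschitz coefficients $(b^k\circ\pi_n,\sigma\circ\pi_n)$.

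Fix $k$. Apply Lemma 6 with $c=b^k$ to any two subsequences of $(u^{k,n})_n$, in both orders. Together with the tight Hölder bounds of Proposition 5, this shows that $u^{k,n}$ is Cauchy in probability for locally uniform convergence. Its limit $u^k$ satisfies the equation with coefficients $(b^k,\sigma)$, since test functions have compact support. It satisfies (3) by Proposition 4 and Fatou's lemma.

By Lemma 6, $u^{k+1}\le u^k$. Monotonicity and Proposition 5 show that $u^k$ converges locally uniformly in probability. As before, its limit $u^*$ is a solution with coefficients $(b,\sigma)$. It is adapted to the noise because every $u^{k,n}$ is. ∎

We record a consequence of the construction. A diagonal argument gives solutions $u_n\to u^*$ whose coefficients $(b_n,\sigma_n)$ are bounded, Lipschitz, satisfy (G), and equal $(b,\sigma)$ on $[-n,n]$.

Identify $W$ with its Brownian sheet, a random element of $\mathcal C=C([0,\infty)\times\mathbb R)$ with law $\mu$. There are Borel maps $F_n,F:\mathcal C\to\mathcal C$, independent of the stochastic basis, such that
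$$\tilde u_n=F_n(W),\qquad\tilde u^*=F(W),\qquad F_n\to F\ \text{in }\mu\text{-measure}.\tag{13}$$

## 5. Uniqueness for arbitrary locally Lipschitz drifts

We prove Theorem 1(b). Let $\gamma<3/2$ and let $u$ be any solution. Fix $T>1$ and $\eta\in(0,1)$, and define the stopping time
$$\tau=(T-1)\wedge\inf\{t:u_t\ne u_t^*\}.$$
By continuity, $u_\tau=u^*_\tau$. We shall find $\delta\in(0,1)$ such that
$$P\big(u=u^*\text{ on }[\tau,\tau+\delta]\times\mathbb R\big)\ge1-6\eta.\tag{14}$$
By the definition of $\tau$, this implies $P(\tau<T-1)\le6\eta$. Since $\eta$ and $T$ are arbitrary, (14) proves the theorem.

### Step 1: shifted noises

Let $h$ be predictable, zero after time $T$, with $\iint h^2\le1$. Put $W^h(t,x)=W(t,x)+\int_0^t\int_0^xh$. By Girsanov's theorem, $W^h$ is a white noise under $dP^h=\exp(-\iint h\,dW-\frac12\iint h^2)\,dP$. Since $E[dP/dP^h]\le e$, Cauchy–Schwarz gives
$$P(W^h\in A)\le2\mu(A)^{1/2}\qquad\text{for Borel }A\subset\mathcal C.\tag{15}$$

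Let $\mathcal V$ consist of $u$ and all fields $P_tu_0+F_n(W^h)$. By Proposition 5 and (15), with new constants $C,\alpha$,
$$P(X_j(v)\ge r)\le Cr^{-\alpha}\qquad(v\in\mathcal V,\ j\in\mathbb Z).\tag{16}$$

### Step 2: a band where the noise acts

For integers $R\ge1$ put
$$I_R=[-R-1,R+1],\qquad\Sigma_R=\{R\le|x|\le R+1\},\qquad\rho(x)=e^{R+2-\langle x\rangle}.$$
Then $\rho\ge1$ on $I_R$, $\rho\le e^2$ on $\Sigma_R$, and $|\rho'|+|\rho''|\le3\rho$.

By (16), there is $K\ge\|u_0\|_\infty+1$ such that
$$P\Big(\sup_{[0,T]\times\Sigma_R}|v|\ge K\Big)\le\eta\qquad\text{for all }R\text{ and }v\in\mathcal V.\tag{17}$$

If $\sigma$ does not vanish identically on $[K,\infty)$, choose $K_+\ge K$ with $\sigma(K_+)\ne0$. Otherwise the solution of $\dot y=\bar b(y)$, $y(0)=K$, is a spatially constant solution of (1) with coefficients $(\bar b,\sigma)$. Then $u\le y$ by Lemma 6, and we take $K_+=y(T)$. Choose $K_-\ge K$ in the same way on the negative half-line, using $-\bar b$.

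Set
$$\xi=\varepsilon^{-1}\operatorname{dist}(u,[-K_-,K_+]).$$
By continuity of $\sigma$, we can fix $\varepsilon\in(0,1)$ so small that almost surely, on $[0,T]\times\mathbb R$,
$$0<\xi<1\ \text{ and }\ |r-u|\le\varepsilon\quad\Longrightarrow\quad|\sigma(r)|\ge\varepsilon.\tag{18}$$

The $\frac14$-Hölder seminorm of $\xi$ on $[0,T]\times[j-3,j+3]$ is at most $C\varepsilon^{-1}X_j(u)$. Indeed, if $\xi(t,x)>0$, then $|\tilde u(t,x)|\ge1$ and hence $t^{-1/8}\le X_j(u)$. It remains to use
$$|P_tu_0(x)-P_su_0(y)|\le C\min(1,dt^{-1/2})\le Cd^{1/4}t^{-1/8}.$$
Since $\xi(0,\cdot)=0$, we may extend $\xi$ by zero to negative times.

The sum $\sum_{|j|\le R+1}\rho(j)^{-\alpha}$ is bounded uniformly in $R$. By (16) and a union bound, there is $H\ge1$, independent of $R$ and of $v\in\mathcal V$, such that with probability at least $1-\eta$,
$$|\xi(t,x)-\xi(s,y)|\le H\rho(x)\,d^{1/4},\tag{19}$$
$$|(v-u)(t,x)-(v-u)(t,y)|\le H\rho(x)|x-y|^{1/4}\tag{20}$$
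for all times up to $T$, all $x\in I_R$ and all $y$ with $|x-y|\le1$. Let $\theta_0$ be the largest $t\le T$ such that (19) holds for all pairs of times up to $t$. This is a stopping time.

Choose $N=N(R)\ge K$ with $P(\sup_{[0,T]\times I_R}|u|\ge N)\le\eta$. Let $L_0$ be the Lipschitz constant of $b$ on $[-K_--2,K_++2]$, and $L_R$ that on $[-N-1,N+1]$. We have no control of $L_R$.

From now on, the constants $c,C,C_1,C_2$ may depend on $T,K,K_\pm,\varepsilon,H,L_0$. **They do not depend on $R$, $L_R$, $n$ or $\delta$.**

### Step 3: the random weight

Let $\varphi$ be a smooth probability density with compact support in $(0,1)\times(-1,1)$. For $k\ge1$ put $r_k(x)=(2^{k+3}H\rho(x))^{-4}$ and
$$\chi_k(t,x)=\iint r_k(x)^{-3}\,\varphi\Big(\frac{t-s}{r_k(x)^2},\frac{y-x}{r_k(x)}\Big)\,1_{\{\xi(s,y)>1-2^{-k}\}}\,ds\,dy.$$
These fields are smooth, adapted and $[0,1]$-valued. On $I_R$ we have $r_k\le1$ and $|r_k'|+|r_k''|\le Cr_k$. Differentiating the kernel gives
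$$|\partial_t\chi_k|+|\chi_k'|+|\chi_k''|\le Cr_k^{-2}\le C2^{8k}\rho^8.\tag{21}$$

Let $t\le\theta_0$ and $x\in I_R$. By (19), on the box $[t-r_k^2,t]\times[x-r_k,x+r_k]$ the field $\xi$ differs from $\xi(t,x)$ by less than $2^{-k-2}$. Hence, in a neighbourhood of $(t,x)$,
$$\chi_k=0\ \text{ if }\xi(t,x)\le1-\tfrac542^{-k},\qquad\chi_k=1\ \text{ if }\xi(t,x)\ge1-\tfrac342^{-k}.$$
The intervals $(1-\frac542^{-k},1-\frac342^{-k})$ are disjoint, ordered by $k$, and contained in $(0,1)$. So at each point at most one $\chi_k$ has a nonzero derivative. At such a point $0<\xi<1$, and $\chi_i=1$ for all $i<k$.

Choose $m\ge1$ with $2^m\ge e^{2L_RT}$, and define
$$S=1+\sum_{k=1}^{m-1}2^{9k}\chi_k+2^{9m}e^{2L_R(T-t)}\chi_m.$$
For $t\le\theta_0$ and $x\in I_R$ we claim that
$$|S'|+|S''|\le C\rho^8S^21_{0<\xi<1},\qquad\partial_tS\le C\rho^8S^21_{0<\xi<1}-L_RS1_{\xi\ge1}.\tag{22}$$

To see this, note that the coefficient of $\chi_k$ is at most $2^{10k}$, including for $k=m$. By (21), the derivatives of $\chi_k$ contribute at most $C2^{18k}\rho^8$. Where they are nonzero, $S\ge2^{9(k-1)}$, so this contribution is at most $C\rho^8S^2$.

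The derivative of the exponential factor contributes a nonpositive term. Where $\xi\ge1$, all the $\chi_k$ equal $1$ and the last term of $S$ is at least $S/2$. There $\partial_tS\le-L_RS$. This proves (22).

Now set
$$\Phi=e^{-C_2t}\zeta_R\,\rho^9S,\qquad\Lambda=C_1\rho^8S\,1_{\{0<\xi<1,\ |x|\le R\}}.$$
For each $R$, both fields have deterministic bounds on $[0,T]\times\mathbb R$. By (22), we can choose $C_1,C_2$ so that for $t\le\theta_0$,
$$\mathcal L\Phi+(L_0+L_R1_{\xi\ge1}-\Lambda)\Phi\le-\tfrac12\Lambda\Phi\qquad\text{on }[-R,R].\tag{23}$$
Near points where $\xi=0$ we have $S=1$. So, for $t\le\theta_0$,
$$\mathcal L\Phi+L_0\Phi\le C\qquad\text{on }\Sigma_R\cap\{\xi=0\}.\tag{24}$$

### Step 4: the coupling

Let $\delta\in(0,1)$, to be fixed below. Since $u_n\to u^*$ and $u^*_\tau=u_\tau$, we can choose $n\ge\max(R,N+1)$ such that
$$P\big((|u_n(\tau)-u(\tau)|,\Phi_\tau)>\delta\big)\le\eta.\tag{25}$$
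Let $\hat v$ start from $u_0$ and solve
$$d\hat v=\big(\tfrac12\hat v''+b_n(\hat v)-1_{(\tau,T]}\,\Lambda\,\pi_\varepsilon(\hat v-u)\big)dt+\sigma_n(\hat v)\,dW.$$
The coefficients are predictable, bounded and globally Lipschitz in $\hat v$. So $\hat v$ is well defined, and it equals $u_n$ up to time $\tau$. Put $w=\hat v-u$ and
$$\theta_1=\theta_0\wedge\inf\Big\{t:\ \sup_{I_R}|u_t|\ge N\ \text{ or }\ \sup_{\Sigma_R}(|u_t|\vee|\hat v_t|)\ge K\Big\},$$
$$\theta_2=\inf\Big\{t\in[\tau,T]:\ \sup_{[-R,R]}|w_t|\ge\varepsilon\ \text{ or }\ \int_\tau^t\!\!\int\rho\Lambda^2w^2\ge\varepsilon^2\Big\},$$
$$\theta=\tau\vee\big(\theta_1\wedge\theta_2\wedge(\tau+\delta)\big).$$

On $(\tau,\theta]\times I_R$, both $u$ and $\hat v$ lie in $[-N-1,N+1]$, where $(b_n,\sigma_n)=(b,\sigma)$. Define $h=-1_{(\tau,\theta]}\Lambda w/\sigma(\hat v)$ where $1_{(\tau,\theta]}\Lambda>0$, and $h=0$ elsewhere. By (18) and the definition of $\theta_2$, this is well defined and
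$$\iint h^2\le\iint\rho h^2\le1.\tag{26}$$
Up to time $\theta$, the field $\hat v$ solves the equation with coefficients $(b_n,\sigma_n)$ and noise $W^h$. By uniqueness for Lipschitz coefficients,
$$\hat v=v_R:=P_tu_0+F_n(W^h)\quad\text{on }[0,\theta],\qquad v_R\in\mathcal V.$$

Apply Lemma 3 to $|w|$ on $[\tau,\theta]$ with the weight $\Phi$. On $I_R$ the noise coefficient is $\sigma(\hat v)-\sigma(u)$. The drift is $f=b(\hat v)-b(u)-\Lambda w$, which vanishes where $w=0$.

* On $[-R,R]$ we have $|w|\le\varepsilon$, so $f\operatorname{sgn}w\le(L_0+L_R1_{\xi\ge1}-\Lambda)|w|$.
* On $\Sigma_R$ we have $|u|,|\hat v|\le K$, so $\xi=0$, $|w|\le2K$ and $|f|\le L_0|w|$.

By (23) and (24), for $\tau\le t\le\theta$,
$$\Psi_t:=(|w_t|,\Phi_t)+\frac12\int_\tau^t(\Lambda|w|,\Phi)\,ds\le(|w_\tau|,\Phi_\tau)+C\delta+M_t,$$
where $M$ is a continuous local martingale vanishing at $\tau$. Then (6) and (25) give
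$$P\Big(\sup_{[\tau,\theta]}\Psi\ge\sqrt\delta\Big)\le\eta+C\sqrt\delta.$$

Let $\Omega_R$ be the event on which all of the following hold:

* $\sup_{[\tau,\theta]}\Psi<\sqrt\delta$;
* (19) and (20) hold with $v=v_R$;
* $\sup_{[0,T]\times I_R}|u|<N$;
* $\sup_{[0,T]\times\Sigma_R}(|u|\vee|v_R|)<K$.

By (17) and the choices above, $P(\Omega_R)\ge1-5\eta-C\sqrt\delta$.

Suppose that $\theta<\tau+\delta$ on $\Omega_R$. Since $\hat v=v_R$ up to $\theta$, we cannot have $\theta_1\le\theta$. So $\theta=\theta_2$, and there are two cases.

*The integral in the definition of $\theta_2$ reaches $\varepsilon^2$.* Then
$$\varepsilon^2\le\int_\tau^\theta\!\!\int\rho\Lambda^2w^2\le\varepsilon C_1\int_\tau^\theta(\Lambda|w|,\rho^9S)\,ds\le2\varepsilon C_1e^{C_2T}\Psi_\theta.$$

*We have $|w(\theta,x)|\ge\varepsilon$ for some $|x|\le R$.* By (20), $|w_\theta|\ge\varepsilon/2$ on a subinterval of $[-R,R]$ that contains $x$ and has length $(\varepsilon/(2H\rho(x)))^4$. There $\Phi_\theta\ge c\rho(x)^9$. Hence $\Psi_\theta\ge c\rho(x)^5\ge c$.

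In both cases $\Psi_\theta\ge c$. Now fix $\delta$, independently of $R$, so that $\sqrt\delta<c$ and $C\sqrt\delta\le\eta$. Then neither case can occur, and $\theta=\tau+\delta$ on $\Omega_R$. Therefore
$$P\Big(\sup_{\tau\le t\le\tau+\delta}\int_{-R}^R|v_R-u|\,\rho^9\,dx\le e^{C_2T}\Big)\ge1-6\eta.\tag{27}$$

### Step 5: the shift disappears at infinity

Let $R\to\infty$. Then $n=n(R)\to\infty$, and $\rho\to\infty$ uniformly on compact sets. By (26), $W^h\to W$ in $\mathcal C$ almost surely.

By (13) and (15), the distance between $F_n(W^h)$ and $F(W^h)$ tends to zero in probability.

Moreover, $F(W^h)\to F(W)$ in probability. Indeed, for each $r>0$, Lusin's theorem gives a compact set $\mathcal K\subset\mathcal C$ with $\mu(\mathcal K^c)\le r$ on which $F$ is uniformly continuous. By (15), both $W$ and $W^h$ lie in $\mathcal K$ with probability at least $1-r-2\sqrt r$.

Thus $v_R\to u^*$ locally uniformly in probability. Combining this with (27), we get for every $a$
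$$P\Big(\sup_{\tau\le t\le\tau+\delta}\int_{-a}^a|u^*-u|\,dx>0\Big)\le6\eta.$$
These events increase with $a$. Letting $a\to\infty$ proves (14), and hence Theorem 1(b). ∎

## 6. Proof of Corollary 2

Suppose $|b(r)|+|\sigma(r)|\le\kappa_0(1+|r|)$. Then (G) holds with $\kappa=1\vee4\kappa_0$ and $\gamma=5/4$.

Repeat the construction of Section 4 with $\kappa_0(1+|r|)$ in place of $\bar b$ in the definition of $b^k$. The coefficients of $u_n$ then have uniform linear growth. The usual BDG–Gronwall moment bound depends only on the growth constants (see [FKN, Section 2]). So
$$\sup_n\ \sup_{t\le T,\,x\in\mathbb R}E|u_n(t,x)|^k<\infty\qquad\text{for all }T,k.$$
Hence $u^*$ satisfies the same bounds. By uniform integrability and dominated convergence, the mild equation passes to the limit in $L^2(\Omega)$.

Conversely, let $u$ be a mild solution with these moment bounds. Kolmogorov's criterion gives a continuous version of $\tilde u$. The stochastic Fubini theorem gives the weak form of (1), and the moment bounds give (3). Theorem 1(b) now shows that $u=u^*$. ∎
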